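\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\mb}{\mathbf{M}_{\mathrm{B}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
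\newcommand{\enmo}{\mathcal{E}nd}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\gr}{gr}

\title{Cohomology jump loci of perverse sheaves in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur and Wang showed that the cohomology jump loci of a semi-simple local system on a compact K\"ahler manifold are isomorphic to resonance schemes near every semi-simple representation. We prove this for all semi-simple perverse sheaves on all normal proper complex varieties, and for all semi-simple holonomic $D$-modules on projective manifolds. We also extend their theorem on stable vector bundles to coefficients in Hodge modules. At irreducible local systems and at stable bundles, the germs are supported on finite unions of linear subspaces. The proofs use a numerical sharpening of the homotopy invariance of cohomology jump functors.
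\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview.}
Let $K$ be a constructible complex of $\cc$-vector spaces on a compact complex space $X$. A point $\rho$ of the scheme $\bR(X,n)=\Hom(\pi_1(X,x),GL(n,\cc))$ defines a local system $L_\rho$. Which deformations of $\rho$ preserve a given amount of the cohomology of $L_\rho\otimes K$? This is a question about the germs of the cohomology jump loci
$$
\tilde\sV^i_k(K)=\{\rho\in\bR(X,n)\mid \dim H^i(X,L_\rho\otimes K)\ge k\}.
$$

Suppose that $X$ is a K\"ahler manifold and that $L_\rho$ and $K$ are semi-simple local systems. Budur and Wang \cite{BW} proved that the germ at $\rho$, with its scheme structure, is then cut out by explicit equations built from cup products. This extended theorems of Green--Lazarsfeld \cite{GL}, Goldman--Millson \cite{GM} and Simpson \cite{S92}.

For singular $X$ or $K$, most of what is known concerns $n=1$. There one can use the Albanese map and the Fourier transform, see Popa--Schnell \cite{PS}, Schnell \cite{Sch}, and the linearity theorem of Bhatt--Schnell--Scholze \cite{BSS} for simple perverse sheaves on abelian varieties. Rank one jump loci of singular varieties were studied by Budur--Rubi\'o \cite{BR} and Lerer \cite{Ler}. In higher rank, Lef\`evre \cite{Lef} put mixed Hodge structures on the jump ideals at variations of Hodge structure on smooth varieties. Bakker--Brunebarbe--Tsimerman \cite{BBT} put mixed twistor structures on deformation rings, and Tran \cite{Tr} described the components of rank two jump loci on projective manifolds. To our knowledge, local equations in rank $n>1$ have not been available for singular $X$ or $K$.

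Our main result, Theorem \ref{thmRep}, shows that the equations of \cite{BW} remain valid in every rank when $X$ is a normal proper variety and $K$ is any semi-simple perverse sheaf. None of these three hypotheses on $X$ and $K$ can be dropped.

The proof in \cite{BW} uses the formality of a pair consisting of a differential graded Lie algebra (DGLA) and a module. We replace formality by a count of dimensions. First we show that jump ideals over an Artinian algebra are determined by the Betti numbers obtained after tensoring with modules. Then we compute these Betti numbers by moving along the twistor line to a point at which the deformation is trivial. We now state the results.

\subsection{Cohomology jump loci of DGLA pairs.}
For a DGLA pair $(C,M)$, the subfunctor $\Def^i_k(C,M)$ of $\Def(C)$ is defined in \cite{BW} by the vanishing of the cohomology jump ideal $J^i_k(M\otimes A,d_\omega)$. Here $A$ is an Artinian local algebra and $\omega$ is a Maurer--Cartan element. As there, $M$ is bounded above with finite-dimensional cohomology.

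\begin{theorem}\label{thmPair}
The ideals $J^i_k(M\otimes A,d_\omega)$ depend only on the function $N\mapsto\dim H^i(M\otimes N,d_\omega)$ on finitely generated $A$-modules. Moreover, let $(g_1,g_2):(C,M)\to(C',M')$ be a morphism of DGLA pairs such that $g_1$ is a $1$-equivalence, $H^{i-1}(g_2)$ is surjective, $H^i(g_2)$ is bijective, and $H^{i+1}(g_2)$ is injective. Then $\Def^i_k(C,M)\to\Def^i_k(C',M')$ is an isomorphism for all $k$.
\end{theorem}

This sharpens \cite[Theorem 1.2]{BW}, which asks that $H^j(g_2)$ be bijective for all $j\le i$. We deduce it in Section \ref{secCpx} from a theorem of Auslander. The applications use a graded variant, Proposition \ref{propGraded}.

\subsection{Representations of the fundamental group.}
For a local system $L$ on $X$, let
\begin{align*}
\sQ(L)&=\{\eta\in H^1(X,\enmo(L))\mid \eta\cup\eta=0\in H^2(X,\enmo(L))\},\\
\sR^i_k(L;K)&=\{\eta\in\sQ(L)\mid \dim H^i(H^\bullet(X,L\otimes K),\eta\cup\cdot)\ge k\}.
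\end{align*}
Let $\sQ(\rho)$ and $\sR^i_k(\rho,K)$ be the preimages of $\sQ(L_\rho)$ and $\sR^i_k(L_\rho;K)$ in the space of cocycles $Z^1(\pi_1(X),\mathfrak{gl}(n,\cc)_{\mathrm{ad}\,\rho})$. The scheme structures are recalled in Section \ref{secRep}.

\begin{theorem}\label{thmRep}
Let $\rho\in\bR(X,n)$ be semi-simple. Assume one of the following:
\begin{enumerate}
\item[(a)] $X$ is a normal proper complex algebraic variety and $K$ is a semi-simple perverse sheaf;
\item[(b)] $X$ is a projective manifold and $K$ is the de Rham complex of a semi-simple holonomic $D$-module, possibly irregular;
\item[(c)] $X$ is a normal compact complex space with a K\"ahler resolution and $K=\IC_X\otimes W$, for a semi-simple local system $W$ on $X$.
\end{enumerate}
Then there is an isomorphism of formal schemes $\bR(X,n)_{(\rho)}\cong\sQ(\rho)_{(0)}$, independent of $K$, which induces for all $i$ and $k$ an isomorphism
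$$
\tilde\sV^i_k(K)_{(\rho)}\cong\sR^i_k(\rho,K)_{(0)}.
$$
\end{theorem}

Case (c) with $X$ a K\"ahler manifold is \cite[Theorem 1.5]{BW}. For $X$ normal projective and $\rho$ trivial, the statement about $\bR(X,n)$ alone follows from the $1$-formality theorem of Arapura--Dimca--Hain \cite{ADH}. Our isomorphism is convergent, so it also identifies the analytic germs.

\subsection{Irreducible local systems.}
Let $\mb=\mb(X,n)$ be the moduli space of irreducible local systems of rank $n$. Let $\sV^i_k(K)\subset\mb$ be the subscheme to which $\tilde\sV^i_k(K)$ descends.

\begin{theorem}\label{thmIrr}
Let $X$ and $K$ be as in Theorem \ref{thmRep}, and let $L\in\mb$. There is an isomorphism $(\mb)_{(L)}\cong\sQ(L)_{(0)}$ which induces $\sV^i_k(K)_{(L)}\cong\sR^i_k(L;K)_{(0)}$ for all $i$ and $k$. Moreover, $\sR^i_k(L;K)^{red}$ is a finite union of linear subspaces. In particular, the normalization of $\sV^i_k(K)^{red}$ is smooth.
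\end{theorem}

The first assertion extends \cite[Theorem 1.4]{BW}. The second is a higher rank form of the linearity theorem of \cite{GL}. For smooth projective $X$ and smooth coefficients, it is closely related to the hyperk\"ahler results of Verbitsky \cite{Ve} and Arapura \cite{Ar}. Our proof uses a different argument.

\subsection{Holomorphic vector bundles.}
Let $X$ be a compact K\"ahler manifold, and let $\mathbf{M}$ be the moduli space of stable rank $n$ bundles with vanishing Chern classes. For a bounded complex $\sF$ of coherent sheaves, let
\begin{align*}
\sV^q_k(\sF)&=\{E\in\mathbf{M}\mid \dim H^q(X,E\otimes_{\sO_X}\sF)\ge k\},\\
\sQ(E)&=\{\eta\in H^1(X,\enmo(E))\mid \eta\cup\eta=0\},\\
\sR^q_k(E;\sF)&=\{\eta\in\sQ(E)\mid \dim H^q(H^\bullet(X,E\otimes_{\sO_X}\sF),\eta\cup\cdot)\ge k\}.
\end{align*}

\begin{theorem}\label{thmVB}
Let $(M,F)$ be the filtered $D$-module underlying a polarizable real Hodge module on $X$, and let $\sF$ be a direct summand of $\gr^F_p\DR(M)$. For every $E\in\mathbf{M}$ there is an isomorphism $\mathbf{M}_{(E)}\cong\sQ(E)_{(0)}$ which induces
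$$
\sV^q_k(\sF)_{(E)}\cong\sR^q_k(E;\sF)_{(0)}
$$
for all $q$ and $k$. Moreover, $\sR^q_k(E;\sF)^{red}$ is a finite union of linear subspaces.
\end{theorem}

If $U$ is a unitary flat bundle, then $U\oplus\bar U$ is a real variation of Hodge structure, and one can take for $\sF$ a shift of $U\otimes\Omega^p_X$. This case of the first assertion is \cite[Theorem 1.3]{BW}.

\subsection{Notation.}
Spaces are connected. Artinian local algebras have residue field $\cc$ and maximal ideal $\fm$, and the modules $N$ over them are finitely generated. We write $h^i$ for the dimension over $\cc$ of $H^i$, and $N^\vee$ for $\Hom_\cc(N,\cc)$. The formal germ of $Z$ at $z$ is denoted $Z_{(z)}$.

\section{Cohomology jump loci of complexes}\label{secCpx}

In this section we recover cohomology jump ideals from Betti numbers. We use from \cite[Section 2]{BW} that these ideals are invariant under quasi-isomorphisms and, for flat complexes, commute with base change.

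Let $A$ be an Artinian local algebra. Let $G$ be a bounded above complex of free $A$-modules with finitely generated cohomology. Up to homotopy equivalence we may take $G$ \emph{minimal}: each $G^j$ has finite rank $r_j$, and the differentials have entries in $\fm$. Fix $i$, and set
$$
\delta=d^{i-1}\oplus d^i:G^{i-1}\oplus G^i\to G^i\oplus G^{i+1},\qquad B=\coker\delta .
$$
By definition, $J^i_k(G)$ is generated by the minors of size $r_i-k+1$ of $\delta$. Also $h^i(G\otimes_AN)=r_i\dim N-\rank(\delta\otimes N)$. Hence
\begin{gather}
J^i_k(G)=\Fitt_{r_{i+1}+k-1}(B),\label{eqFitt}\\
\dim\Hom_A(B,N^\vee)=\dim (B\otimes_AN)=h^i(G\otimes_AN)+r_{i+1}\dim N.\label{eqHom}
\end{gather}

\begin{prop}\label{propAus}
Let $G$ and $G'$ be two such complexes. If $h^i(G\otimes_AN)=h^i(G'\otimes_AN)$ for all $N$, then $J^i_k(G)=J^i_k(G')$ for all $k$.
\end{prop}

\begin{proof}
By Auslander's theorem \cite{Au,Bo}, a finitely generated $A$-module $P$ is determined up to isomorphism by the function $N\mapsto\dim\Hom_A(P,N)$. So (\ref{eqHom}) gives $B\oplus A^{r'_{i+1}}\cong B'\oplus A^{r_{i+1}}$. Take Fitting ideals of index $r_{i+1}+r'_{i+1}+k-1$ and use (\ref{eqFitt}).
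\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPair}]
The first assertion is Proposition \ref{propAus}. The hypothesis on $g_2$ says that its cone has no cohomology in degrees $i-1$ and $i$. By induction on $\dim N$, the same holds for the cone of $(M\otimes N,d_\omega)\to(M'\otimes N,d_{g_1(\omega)})$. This map is therefore bijective on $H^i$, so $\omega$ and $g_1(\omega)$ have the same ideals $J^i_k$. Finally, $\Def(C)\to\Def(C')$ is an isomorphism by \cite{GM}.
\end{proof}

Suppose now that $A=\cc\oplus A_1\oplus A_2\oplus\cdots$ is graded. Write the differential of the minimal complex $G$ as $d=d_1+d_2+\cdots$, where $d_j$ has entries in $A_j$. The \emph{linear part} of $G$ is the complex $G^{lin}=(G,d_1)$.

\begin{prop}\label{propGraded}
For every graded $A$-module $N$,
$$
h^i(G\otimes_AN)\le h^i(G^{lin}\otimes_AN).
$$
If equality holds for all graded $N$, then $J^i_k(G)=J^i_k(G^{lin})$ for all $k$.
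\end{prop}

\begin{proof}
We use a familiar argument on degenerations of modules. For $t\ne0$, let $\sigma_t$ be the automorphism of $A$ which multiplies $A_j$ by $t^j$. Put
$$
\delta(t)=t^{-1}\sigma_t(\delta)=\delta_1+t\delta_2+\cdots,\qquad B_t=\coker\delta(t).
$$
These are also defined for $t=0$. If $N$ is graded, then $\sigma_t(\delta)\otimes N$ is conjugate to $\delta\otimes N$. So the rank of $\delta(t)\otimes N$ is constant for $t\neq0$, and can only drop at $t=0$. This is the inequality.

If equality always holds, then $\dim (B_t\otimes_AN)$ is independent of $t\in\cc$ for all graded $N$. Taking $N=A$ and $N=B_0^\vee$, we see that $\dim B_t$ and $\dim\Hom_A(B_t,B_0)$ are constant. The spaces $\Hom_A(B_t,B_0)$ are then the kernels of a family of linear maps of constant rank, so they form a vector bundle over $\cc$. Extend the identity of $B_0$ to a section $\varphi_t:B_t\to B_0$. For small $t$ the map $\varphi_t$ is surjective, hence bijective. By (\ref{eqFitt}), $\sigma_t(J^i_k(G))=J^i_k(G^{lin})$ for some $t\ne0$. The last ideal is homogeneous, so it equals $J^i_k(G)$.
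\end{proof}

\section{Twistor $D$-modules}\label{secTw}

In this section we collect the results from Hodge theory which we need. Let $Y$ be a compact K\"ahler manifold.

Let $L$ be a semi-simple local system on $Y$. We use the same letter for the flat $C^\infty$ bundle, with connection $D$. By \cite{Co,S92}, $L$ has a harmonic metric. It gives a decomposition $D=D'+D''$ into anticommuting operators of square zero, with $D'=\partial+\theta^\dagger$ and $D''=\bar\partial+\theta$. This decomposition is compatible with holomorphic pull-back. On the algebra $C^\bullet$ of $\enmo(L)$-valued forms one has $(D'')^*=-\sqrt{-1}[\Lambda,D']$, the Laplacians of $D,D',D''$ are proportional, and the $D'D''$-lemma holds \cite[Section 2]{S92}. In particular,
\begin{equation}\label{eqMax}
f\in C^0,\quad D'D''f=0\quad\Longrightarrow\quad D'f=D''f=0.
\end{equation}
We identify $H^1(Y,\enmo(L))$ with the space $\bH^1\subset C^1$ of harmonic forms.

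We use the language of \cite{Sab,M15}. Let $\lambda$ be the coordinate on $\cc$. A \emph{triple} $\sT=(\sM',\sM,s)$ consists of two sheaves with flat $\lambda$-connection on $Y\times\cc$ and a sesquilinear pairing $s$ over $|\lambda|=1$. Morphisms are contravariant in $\sM'$ and covariant in $\sM$, and triples form an abelian category. Direct image to a point is a cohomological functor $H^i(Y,-)$ with values in triples on a point. The second component of $H^i(Y,\sT)$ is the $i$-th direct image to $\cc$ of the de Rham complex $\DR(\sM)$ of the $\lambda$-connection. We put $\sM_c=\sM/(\lambda-c)\sM$. Thus $\sM_1$ is a $D$-module and $\sM_0$ is a Higgs sheaf.

A \emph{pure twistor structure of weight $m$} is a triple on a point which glues to a bundle $\sO(m)^{\oplus r}$ on $\mathbb P^1$. Its second component is the restriction of this bundle to $\cc$. Morphisms between such triples are the maps of bundles.

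Let $V$ be a $C^\infty$ bundle with operators $\mathbb D'$ and $\mathbb D''$ which satisfy the Leibniz rules for $\partial$ and $\bar\partial$, and such that $(\mathbb D''+\lambda\mathbb D')^2=0$. This is a variation of twistor structure \cite{S97}, not necessarily polarizable. It defines a \emph{smooth triple} \cite[\S2.2]{Sab}, which we denote by $(V,\mathbb D''+\lambda\mathbb D')$. The second component is the pull-back of $V$ to $Y\times\cc$, with holomorphic structure and $\lambda$-connection given by the $(0,1)$ and $(1,0)$ parts of $\mathbb D''+\lambda\mathbb D'$. The first component is built in the same way on the conjugate dual of $V$, and $s$ is the tautological pairing. Any triple can be tensored with a smooth triple, and this operation is exact in both arguments.

By a \emph{twistor module} on $Y$ we mean a polarizable pure twistor $D$-module which is either regular or, if $Y$ is projective, $\sqrt{-1}\,\mathbb R$-wild. For a twistor module $\sT$, the sheaf $\sM$ has no $\sO_\cc$-torsion and $\sM_1$ is holonomic. We put $K_\sT=\DR(\sM_1)$. The triple $\sW_L=(L,D''+\lambda D')$ is a twistor module of weight $0$. Tensoring with it preserves twistor modules and their weights, because it commutes with the nearby cycle functors used in their inductive definition.

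\begin{theorem}[Sabbah, Mochizuki]\label{thmSM}\
\begin{enumerate}
\item[(a)] If $\sT$ is a twistor module of weight $w$ on $Y$, then $H^i(Y,\sT)$ is a pure twistor structure of weight $w+i$.
\item[(b)] If $Y$ is projective, every semi-simple holonomic $D$-module is $\sM_1$ for some twistor module.
\item[(c)] The Rees module of a polarizable real Hodge module is $\sM$ for some regular twistor module.
\end{enumerate}
\end{theorem}

Part (a) is in \cite{Sab} and \cite[Chapter 18]{M11} for projective $Y$, and is \cite[Theorem 1.7]{M22} for K\"ahler $Y$. For (b) see \cite[Chapter 19]{M11}, and for (c) see \cite[\S13.5]{M15}.

\begin{defn}
Let $X$ be a normal compact complex space with a resolution $\pi:Y\to X$, where $Y$ is K\"ahler. A constructible complex on $X$ is \emph{$\pi$-pure} if it is a direct summand of a finite direct sum of shifts of complexes $R\pi_*K_\sT$, with $\sT$ twistor modules on $Y$.
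\end{defn}

\begin{lemma}\label{lemPure}
In each case of Theorem \ref{thmRep}, $K$ is $\pi$-pure for some $\pi$ which depends only on $X$.
\end{lemma}

\begin{proof}
In case (b), take $\pi$ to be the identity and use Theorem \ref{thmSM}(b). In case (c), $\pi^*W$ is semi-simple since $\pi_1(Y)\to\pi_1(X)$ is surjective. Moreover $\IC_X$ is a summand of $R\pi_*\cc_Y[\dim Y]$ by \cite{Sai}, so the projection formula gives the claim.

In case (a), choose $Y$ projective. We may assume that $K=\IC_Z(V)$ is simple. Choose a subvariety $Z'\subset Y$ which is generically finite over $Z$. Let $g$ be the resulting finite \'etale cover of a small dense open subset of $Z$. Then $g^*V$ is semi-simple, so $\IC_{Z'}(g^*V)$ is of the form $K_\sT$. By the decomposition theorem for semi-simple perverse sheaves \cite{dC}, $R\pi_*K_\sT$ is a sum of shifts of simple perverse sheaves. One of them is $K$, since $V$ is a summand of $g_*g^*V$.
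\end{proof}

\section{Betti numbers along the twistor line}\label{secKey}

In this section we prove the dimension formula on which the applications rest. The use of the twistor line to kill higher operations goes back to Simpson \cite{S97} and Kaledin \cite{Ka}. The argument below involves only long exact sequences.

Fix $Y$ and $L$ as above, and a twistor module $\sT=(\sM',\sM,s)$ of weight $w$. Then $P^i=H^i(Y,\sT\otimes\sW_L)$ is pure of weight $w+i$. The fibers at $\lambda=1$ and $\lambda=0$ of its second component are
$$
H^i_1=H^i(Y,L\otimes K_\sT),\qquad H^i_0=H^i\bigl(Y,\DR(\sM_0\otimes(L,D''))\bigr).
$$
A form in $\bH^1$ acts by cup product on both $H^\bullet_1$ and $H^\bullet_0$. For a triple $P=(\sH',\sH,s)$ on a point, let $\lambda P=(\sH',\lambda\sH,s)\subset P$. If $P$ is pure of weight $m$, then $\lambda P$ is pure of weight $m-1$.

Let $A$ be an Artinian local algebra, and let $\omega\in C^1\otimes\fm$ satisfy
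\begin{equation}\label{eqMC}
D''\omega=0,\qquad D'\omega+\omega\wedge\omega=0.
\end{equation}
Then $D''+\lambda(D'+\omega)$ has square zero. For an $A$-module $N$ we get the smooth triple
$$
\sW(N)=\bigl(L\otimes N,\;D''+\lambda(D'+\omega)\bigr),
$$
which is an exact functor of $N$. At $\lambda=1$ it gives the local system $\sL_N$ of flat sections of $D+\omega$. At $\lambda=0$ it gives a direct sum of copies of $(L,D'')$. Put $T^i(N)=H^i(Y,\sT\otimes\sW(N))$, and denote its second component by $\sH^i(N)$.

We will need a model modulo $\lambda^2$. Let $(\Gamma,\mathbb D)$ be the complex of global $C^\infty$ forms with values in $(\sM/\lambda^2\sM)\otimes L$, that is, the Dolbeault complex of the de Rham complex of $\sT\otimes\sW_L$ modulo $\lambda^2$. It computes hypercohomology, since $C^\infty_Y$ is flat over $\sO_Y$ \cite{Ma}. The corresponding complex for $\sT\otimes\sW(N)$ is
\begin{equation}\label{eqModel}
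(\Gamma\otimes N,\;\mathbb D+\lambda\omega).
\end{equation}

\begin{lemma}\label{lemConst}
There is an isomorphism $H^\bullet_0\cong H^\bullet_1$ which commutes with the action of every $\eta\in\bH^1$.
\end{lemma}

\begin{proof}
Take $N=A=\cc[\epsilon]/(\epsilon^2)$ and $\omega=\epsilon\eta$. The sequence $0\to\cc\to N\to\cc\to0$ gives a connecting morphism $P^i\to P^{i+1}$. At $\lambda=1$ this is the cup product with $\eta$. By (\ref{eqModel}), on second components it has the form $\lambda\, e(\eta)$, where $e(\eta)$ is the cup product with $\eta$ at $\lambda=0$. So it is a morphism $P^i\to\lambda P^{i+1}$ between pure twistor structures of the same weight. If we fix isomorphisms $P^j\cong\sO(w+j)^{\oplus b_j}$ for all $j$, then the matrix of $e(\eta)$ is independent of $\lambda$.
\end{proof}

Let $\sP_m$ be the category of triples on a point which are iterated extensions of $\sO(m)$. The endomorphism ring of $\sO(m)$ is a field. Hence $\sP_m$ is closed under kernels, images and cokernels, and $\sO(m)$ is its only simple object \cite[1.2]{Ri}.

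\begin{lemma}\label{lemTors}
The torsion subsheaf $\tau^i(N)$ of $\sH^i(N)$ is annihilated by $\lambda$. The triple $T^i(N)/\tau^i(N)$, obtained by dividing the second component by its torsion, lies in $\sP_{w+i}$.
\end{lemma}

\begin{proof}
We argue by induction on $\dim N$, starting from $N=0$. Choose an exact sequence $0\to\cc\to N\to\bar N\to0$. It gives an exact sequence of triples
$$
T^{i-1}(\bar N)\xrightarrow{\ \partial^{i-1}\ }P^i\to T^i(N)\to T^i(\bar N)\xrightarrow{\ \partial^i\ }P^{i+1}.
$$
At $\lambda=0$ the sequence of Higgs bundles splits, so the connecting map for the fibers at $0$ vanishes. Hence $\partial^{i-1}$ takes values in $\lambda P^i$. It also kills torsion. So it factors through a morphism
$$
T^{i-1}(\bar N)/\tau^{i-1}(\bar N)\to\lambda P^i
$$
in $\sP_{w+i-1}$. The kernel of this morphism lies in $\sP_{w+i-1}$. Its image is $\lambda I^i$ for a direct summand $I^i$ of $P^i$, say of rank $a_i$. Consider the exact sequence
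\begin{equation}\label{eqSES}
0\to P^i/\lambda I^i\to T^i(N)\to\ker\partial^i\to0.
\end{equation}
The outer terms have torsion $(\sO_\cc/\lambda)^{\oplus a_i}$ and $\tau^i(\bar N)$, and they lie in $\sP_{w+i}$ modulo torsion. So $\tau^i(N)$ is supported at $0$. Let $t_i(N)$ be its length and $c_i(N)$ the number of its cyclic summands. Then
\begin{equation}\label{eqIneq}
c_i(N)\le t_i(N)\le a_i+t_i(\bar N)=a_i+c_i(\bar N).
\end{equation}

Let $b=\sum_i\rank P^i$. At $\lambda=0$ the total cohomology of $\sT\otimes\sW(N)$ has dimension $b\dim N$. By the universal coefficient theorem,
$$
\sum_i\bigl(\rank\sH^i(N)+2c_i(N)\bigr)=b\dim N,
$$
and likewise for $\bar N$. On the other hand, (\ref{eqSES}) gives
$$
\sum_i\rank\sH^i(N)=\sum_i\rank\sH^i(\bar N)+b-2\sum_ia_i .
$$
It follows that $\sum_ic_i(N)=\sum_i(a_i+c_i(\bar N))$. Thus both inequalities in (\ref{eqIneq}) are equalities. The first says that $\lambda\tau^i(N)=0$. The second says that the torsion parts of (\ref{eqSES}) form a short exact sequence. So $T^i(N)/\tau^i(N)$ is an extension of two objects of $\sP_{w+i}$.
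\end{proof}

\begin{prop}\label{propKey}
Let $\zeta\in\bH^1\otimes\fm$ be the harmonic part of $\omega$. For every $A$-module $N$,
$$
h^i(Y,\sL_N\otimes K_\sT)=h^i(H^\bullet_1\otimes N,\;\zeta\cup\cdot).
$$
\end{prop}

\begin{proof}
By Lemma \ref{lemTors}, all $\sH^j(N)$ are locally free at $\lambda=1$. So the left side is $\rank\sH^i(N)$. Over the discrete valuation ring $R=\sO_{\cc,0}$, the same lemma shows that the complex computing $\sH^\bullet(N)$ is quasi-isomorphic to a direct sum of shifts of $R$ and of $R\xrightarrow{\lambda}R$. Therefore $\rank\sH^i(N)=h^i(H^\bullet_0\otimes N,\beta)$, where $\beta$ is the Bockstein operator of the reduction modulo $\lambda^2$.

We compute $\beta$ from (\ref{eqModel}). The Bockstein operator of $(\Gamma,\mathbb D)$ is zero, because the $P^j$ have no torsion. So $\beta$ is multiplication by the $D''$-closed form $\omega$. Since $\omega-\zeta$ is $D''$-exact, $\beta$ is the cup product with $\zeta$. Now apply Lemma \ref{lemConst}.
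\end{proof}

\section{Representations of $\pi_1(X)$}\label{secRep}

In this section we prove Theorem \ref{thmRep}. The scheme structures are those of \cite{BW}. If $\sL$ is the universal local system over the coordinate ring of $\bR(X,n)$, then $R\Gamma(X,\sL\otimes K)$ is a perfect complex compatible with base change, as one sees from a finite triangulation. Its ideal $J^i_k$ defines $\tilde\sV^i_k(K)$. The cone $\sQ(L)$ is defined by its quadratic equations. Let $S$ be its graded coordinate ring, and let $\zeta\in H^1(X,\enmo(L))\otimes S_1$ be the tautological element. Then $\sR^i_k(L;K)$ is defined by $J^i_k(H^\bullet(X,L\otimes K)\otimes S,\zeta\cup\cdot)$.

We first recall a chart on a compact K\"ahler manifold $Y$, following \cite{GM,ES}. Let $\rho\in\bR(Y,n)$ be semi-simple, $L=L_\rho$, and let $S$ and $\zeta$ refer to $Y$. Put
$$
\Pi=\sqrt{-1}\,D''\mathsf G\Lambda:C^2\to C^1,
$$
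where $\mathsf G$ is the Green operator of $(D'')^*D''$ on $C^0$.

\begin{lemma}\label{lemOmega}
There are $\omega_j\in C^1\otimes S_j$, with $\omega_1=\zeta$ and with $\omega_j$ $D''$-exact for $j\ge2$, such that $\omega=\sum\omega_j$ satisfies (\ref{eqMC}). Moreover $\omega=\zeta+\Pi(\omega\wedge\omega)$.
\end{lemma}

\begin{proof}
Given $\omega_1,\dots,\omega_{j-1}$, the form $\varphi_j=\sum_{a+b=j}\omega_a\wedge\omega_b$ is $D'$-closed and $D''$-closed. It is also $D''$-exact. For $j=2$ this holds by the definition of $\sQ(L)$, and for $j>2$ each term has an exact factor. By the $D'D''$-lemma, $\varphi_j=-D'D''\gamma$ for some $\gamma$. Put $\omega_j=D''\gamma$. Then $(D'')^*D''\gamma=\sqrt{-1}\Lambda\varphi_j$, so $\omega_j=\Pi\varphi_j$.
\end{proof}

Fix a Sobolev norm of order greater than $\dim Y$. Wedge product and $\Pi$ are bounded for this norm. So for small $\eta\in\bH^1$ the equation
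\begin{equation}\label{eqFix}
\omega(\eta)=\eta+\Pi(\omega(\eta)\wedge\omega(\eta))
\end{equation}
has a unique small solution. It is holomorphic in $\eta$, and it is smooth on $Y$ because $\Pi$ has order $-1$. Its Taylor series restricts to $\omega$ on $\sQ(L)$. Hence $D+\omega(\eta)$ is a family of flat connections over the analytic germ $(\sQ(L),0)$. Let $\rho_\eta$ be its monodromy. Choose a complement $\fu$ to $H^0(Y,\enmo(L))$ in $\mathfrak{gl}(n,\cc)$, and define
$$
\Phi:(\sQ(L)\times\fu,0)\to(\bR(Y,n),\rho),\qquad(\eta,u)\mapsto e^u\rho_\eta e^{-u}.
$$

\begin{lemma}\label{lemPhi}
$\Phi$ is an isomorphism of analytic germs.
\end{lemma}

\begin{proof}
Its differential maps $\fu$ isomorphically onto the coboundaries, and $\bH^1$ isomorphically onto a complement to them in the cocycles. So $\Phi$ induces a surjection of complete local rings. These two rings are isomorphic by the theorem of Goldman--Millson and Simpson \cite{GM,S92}. A surjective endomorphism of a noetherian ring is bijective.
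\end{proof}

Now let $X$ be a normal compact complex space with a K\"ahler resolution $\pi:Y\to X$. The fibers of $\pi$ are connected. So $\pi_1(Y)\to\pi_1(X)$ is surjective, and $\bR(X,n)$ is a closed subscheme of $\bR(Y,n)$. By proper base change, a local system of $A$-modules on $Y$ comes from $X$ exactly when it is trivial on every fiber of $\pi$. Let $\rho\in\bR(X,n)$ be semi-simple and $L=L_\rho$. We apply the construction above to $\pi^*L$.

\begin{prop}\label{propNormal}
The map $\pi^*$ embeds $\sQ(L)$ in $\sQ(\pi^*L)$, and $\Phi^{-1}(\bR(X,n))=\sQ(L)\times\fu$ as germs of schemes.
\end{prop}

\begin{proof}
Call a holomorphic map $g:Z\to Y$ \emph{vertical} if $Z$ is a compact K\"ahler manifold and $\pi g$ is constant. Put
$$
T=\{\eta\in\bH^1\mid g^*\eta=0\text{ for all vertical }g\},\qquad\sQ'=\sQ(\pi^*L)\cap T,
$$
with the scheme-theoretic intersection. We first show that $\Phi^{-1}(\bR(X,n))=\sQ'\times\fu$. Conjugation preserves $\bR(X,n)$. So it suffices to consider a point $\eta\in\bH^1\otimes\fm$ of $\sQ(\pi^*L)$ over an Artinian local algebra $A$. Let $\sL_A$ be the local system defined by $D+\omega(\eta)$.

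Suppose that $\sL_A$ comes from $X$, and let $g$ be vertical. Then $g^*\pi^*L$ and $g^*\sL_A$ are trivial. Assume that $g^*\omega(\eta)\equiv0$ modulo $\fm^j$. Modulo $\fm^{j+1}$, this form is closed and its periods give the monodromy of $g^*\sL_A$. So it equals $Df$ for some $f$. It is also $D''$-closed, so it vanishes by (\ref{eqMax}). By induction $g^*\omega(\eta)=0$. Then $g^*\eta$ is $D''$-exact and $D'$-closed, so it vanishes by (\ref{eqMax}). Thus $\eta\in T\otimes\fm$.

Conversely, let $\eta\in T\otimes\fm$, and let $g$ be vertical. If $g^*\omega_a(\eta)=0$ for all $a<j$, where $j\ge2$, then $g^*\omega_j(\eta)$ is $D'$-closed and $D''$-exact, hence zero. So $g^*\omega(\eta)=0$. Let $F$ be a fiber of $\pi$. Resolving its irreducible components gives finitely many vertical maps, whose disjoint union is a proper surjection onto $F$. Let $e$ be a $D$-flat frame of $\pi^*L\otimes A$ near $F$. Its pull-back by each of these maps is flat for $D+\omega(\eta)$. Locally on $Y$, express $e$ in a frame of $\sL_A$. The coefficients are continuous on $F$, and they become locally constant after pull-back by a proper surjection. Hence they take finitely many values on a compact neighborhood, and so they are locally constant on $F$. Thus $e$ trivializes $\sL_A|_F$, and $\sL_A$ comes from $X$.

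It remains to identify $\sQ'$. Comparing tangent spaces, we see that $\pi^*$ maps $H^1(X,\enmo(L))$ isomorphically onto $T$. It respects cup products, so $\sQ(L)\subset\sQ'$. Let $S'$ be the coordinate ring of $\sQ'$. By the first part, there is a representation $(1+u_1+u_2)\rho$ of $\pi_1(X)$ over $S'/S'_{\ge3}$, where $u_j$ has coefficients in $S'_j$ and $u_1$ represents $\pm\zeta$. The homomorphism condition in degree two says that $u_1\cup u_1$ is a coboundary. Hence $\zeta\cup\zeta=0$ in $H^2(X,\enmo(L))\otimes S'_2$, that is, $\sQ'\subset\sQ(L)$.
\end{proof}

\begin{theorem}\label{thmMain}
Let $K$ be $\pi$-pure. Then $\Phi^{-1}(\tilde\sV^i_k(K))=\sR^i_k(L;K)\times\fu$ as germs of schemes, for all $i$ and $k$.
\end{theorem}

\begin{proof}
Let $S$ now be the coordinate ring of $\sQ(L)$, and let $A=S/S_{\ge l}$ with $l\ge2$. By Proposition \ref{propNormal}, $D+\omega$ defines a local system $\sL_A$ on $X$. Let $G(K)$ be a minimal complex representing $R\Gamma(X,\sL_A\otimes K)$. The linear part of its differential is the connecting map associated with $0\to\fm/\fm^2\to A/\fm^2\to\cc\to0$. This is the cup product with $\zeta$, so
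$$
G(K)^{lin}=(H^\bullet(X,L\otimes K)\otimes A,\;\zeta\cup\cdot).
$$
We claim that $h^i(G(K)\otimes_AN)=h^i(G(K)^{lin}\otimes_AN)$ for all $i$ and all graded $N$. For $K=R\pi_*K_\sT$ this is Proposition \ref{propKey}, together with the projection formula. Both sides are additive in $K$, and by Proposition \ref{propGraded} the left side never exceeds the right side. So the equality passes to direct summands, which proves the claim.

Proposition \ref{propGraded} now gives $J^i_k(G(K))=J^i_k(G(K)^{lin})$. This holds for every $l$. Hence the pull-back of $\tilde\sV^i_k(K)$ under $\eta\mapsto\rho_\eta$ is $\sR^i_k(L;K)$. Conjugation by $e^u$ does not change the isomorphism class of a local system, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRep}]
The space of coboundaries is isomorphic to $\fu$. A splitting of the map from cocycles to $H^1(X,\enmo(L))$ therefore identifies $\sQ(\rho)$ with $\sQ(L)\times\fu$, and $\sR^i_k(\rho,K)$ with $\sR^i_k(L;K)\times\fu$. Apply Lemma \ref{lemPure}, Lemma \ref{lemPhi}, Proposition \ref{propNormal} and Theorem \ref{thmMain}.
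\end{proof}

\begin{rmk}
The argument identifies the jump ideals. It does not produce a quasi-isomorphism between $G(K)$ and its linear part. For non-algebraic $X$, we do not claim that every semi-simple perverse sheaf is $\pi$-pure.
\end{rmk}

\section{Irreducible local systems}\label{secIrr}

In this section we prove Theorem \ref{thmIrr} for every $\pi$-pure $K$. We keep the notation of Section \ref{secRep} and assume that $L$ is irreducible. The irreducible representations form a principal $PGL(n,\cc)$-bundle over the moduli space, and $\fu\cong\mathfrak{pgl}(n,\cc)$. By Lemma \ref{lemPhi}, the map
$$
\eta\mapsto(\pi^*L,\;D+\omega(\eta))
$$
is therefore an isomorphism from $(\sQ(\pi^*L),0)$ onto the germ of $\mb(Y,n)$ at $\pi^*L$. We call it \emph{the chart at $L$}. By Proposition \ref{propNormal} and Theorem \ref{thmMain}, it identifies $\sQ(L)$ with $\mb(X,n)$, and $\sR^i_k(L;K)$ with $\sV^i_k(K)$. This is the first assertion of Theorem \ref{thmIrr}. The second follows by comparing the charts at nearby points.

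\begin{prop}\label{propLin}
The cone $Z=\sR^i_k(L;K)^{red}$ is a finite union of linear subspaces.
\end{prop}

\begin{proof}
Let $\eta$ be a smooth point of $Z$ and $v\in T_\eta Z\subset\bH^1$. We show that $\eta+v\in Z$. This suffices: since $\eta\in T_\eta Z$, it gives $T_\eta Z\subset Z$, so the component of $Z$ through $\eta$ is the linear space $T_\eta Z$.

For small real $t>0$, let $L_t\in\mb(X,n)$ be given by $D_t=D+\omega(t\eta)$. Its harmonic metric can be chosen to converge smoothly to that of $L$ as $t\to0$. This follows from the implicit function theorem, since the linearized harmonic metric equation is the Laplacian on self-adjoint endomorphisms, which is invertible modulo scalars for irreducible $L$. The kernel of the Laplacian of $L_t$ on $C^0$ is $\cc\cdot\mathrm{id}$ for all small $t$. So the Green operators on $C^0$ depend continuously on $t$, including at $t=0$. In particular, the operators $\Pi_t$ attached to $L_t$ are uniformly bounded. The solution $\omega^t$ of (\ref{eqFix}) for $L_t$ is therefore defined on a ball of radius independent of $t$, and
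\begin{equation}\label{eqUnif}
\omega^t(\xi)=\xi+O(\|\xi\|^2)\quad\text{uniformly in }t.
\end{equation}

The point $t\eta$ is a smooth point of $Z$, and $v$ is tangent to $Z$ there. By the chart at $L$, the space $\sV^i_k(K)^{red}$ is smooth at $L_t$, and the class of the $D_t$-closed form $d\omega_{t\eta}(v)=v+O(t)$ is tangent to it. Let $v_t$ be the harmonic representative of this class for $L_t$. It is computed with the Green operator on $C^0$, so $v_t\to v$.

By the chart at $L_t$, the cone $\sR^i_k(L_t;K)^{red}$ is smooth at its vertex. So it is a linear space, and it contains $v_t$. Hence for small $z\in\cc$ the connection $D_t+\omega^t(zv_t)$ is flat, with monodromy in $\tilde\sV^i_k(K)$. By the identity theorem, this holds on the whole disc on which the family is defined. The radius of this disc is bounded below, so we may take $z=t$. Thus the form
$$
\alpha_t=\omega(t\eta)+\omega^t(tv_t)
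$$
defines a flat connection $D+\alpha_t$ with monodromy in $\tilde\sV^i_k(K)$. By (\ref{eqUnif}), $\alpha_t/t\to\eta+v$.

Finally we return to the chart at $L$. Its inverse gives a holomorphic map $(\bR(Y,n),\rho)\to\bH^1$. Choose $m$ loops generating $\pi_1(Y)$, and extend this map to a neighborhood of $\rho$ in $GL(n,\cc)^m$. Composing with the holonomy of $D+\alpha$ along these loops, we obtain a holomorphic map $\kappa(\alpha)\in\bH^1$, defined for small $\alpha$ in the Sobolev space of $1$-forms. We have $\kappa(\omega(\xi))=\xi$ on the scheme $\sQ(\pi^*L)$, whose Zariski tangent space at $0$ is $\bH^1$. So $d\kappa_0$ is the identity on $\bH^1$, and $\kappa(\alpha_t)/t\to\eta+v$. Since $\kappa(\alpha_t)\in Z$ and $Z$ is a closed cone, $\eta+v\in Z$.
\end{proof}

All local analytic branches of $\sV^i_k(K)^{red}$ are thus smooth. This completes the proof of Theorem \ref{thmIrr}.

\section{Holomorphic vector bundles}\label{secVB}

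In this section $X$ is a compact K\"ahler manifold, and we prove Theorem \ref{thmVB}. As in \cite[Section 6]{BW}, the subscheme $\sV^q_k(\sF)$ is defined by the ideal $J^q_k$ of the derived direct image of the Kuranishi family tensored with $\sF$. The subscheme $\sR^q_k(E;\sF)$ is defined by the ideal $J^q_k$ of the universal cup product complex.

By \cite{UY}, $E$ comes from an irreducible unitary local system $L$. So $D'=\partial$, $D''=\bar\partial$, and $H^1(X,\enmo(E))$ is the space $\bH^{0,1}\subset\bH^1$ of harmonic $(0,1)$-forms. Let $S$ be the coordinate ring of $\sQ(E)=\sQ(L)\cap\bH^{0,1}$, with tautological element $\zeta$. The form $\zeta\wedge\zeta$ is closed of type $(0,2)$, hence harmonic. Its class vanishes over $S$, so $\zeta\wedge\zeta=0$. Thus $\omega=\zeta$ satisfies (\ref{eqMC}), and $\bar\partial+\zeta$ defines a map $\sQ(E)_{(0)}\to\mathbf M_{(E)}$. This map is bijective on tangent spaces, and the two germs are isomorphic by \cite{Na,GM}. As in Lemma \ref{lemPhi}, it is an isomorphism.

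\begin{proof}[Proof of Theorem \ref{thmVB}]
Let $\sT$ be the twistor module attached to $(M,F)$ by Theorem \ref{thmSM}(c). Then $K_\sT=\DR(M)$, and
$$
\DR(\sM_0)=\bigoplus_j\gr^F_j\DR(M)=\sF_1\oplus\sF_2,\qquad\text{with }\sF_1=\sF.
$$
All but finitely many of the $\gr^F_j\DR(M)$ are acyclic.

Let $A=S/S_{\ge l}$, let $N$ be a graded $A$-module, and let $E_N=(E\otimes N,\bar\partial+\zeta)$ be the holomorphic bundle underlying $\sL_N$. Filter the $D$-module $E_N\otimes_{\sO_X}M$ by $E_N\otimes_{\sO_X}F_\bullet M$. The associated graded of its de Rham complex is $E_N\otimes_{\sO_X}(\sF_1\oplus\sF_2)$. Using in turn Proposition \ref{propKey}, the spectral sequence of this filtration, and the inequality of Proposition \ref{propGraded}, we get
\begin{align*}
h^q(H_1^\bullet\otimes N,\zeta)=h^q(X,\sL_N\otimes K_\sT)
&\le\sum_{a=1,2}h^q(X,E_N\otimes_{\sO_X}\sF_a)\\
&\le\sum_{a=1,2}h^q\bigl(H^\bullet(X,E\otimes_{\sO_X}\sF_a)\otimes N,\zeta\bigr)
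=h^q(H^\bullet_0\otimes N,\zeta).
\end{align*}
The two ends agree by Lemma \ref{lemConst}. So the second inequality is an equality for each $a$. Proposition \ref{propGraded}, applied to a minimal complex representing $R\Gamma(X,E_A\otimes_{\sO_X}\sF)$ for every $l$, gives the first assertion.

For $\eta\in\sQ(E)$, let $f_a(\eta)=h^q(H^\bullet(X,E\otimes_{\sO_X}\sF_a),\eta)$. Both functions are upper semicontinuous. By Lemma \ref{lemConst} and Proposition \ref{propLin}, each set
$$
\{f_1+f_2\ge k'\}=\sR^q_{k'}(L;K_\sT)^{red}\cap\bH^{0,1}
$$
is a finite union of linear subspaces. Let $Z$ be an irreducible component of $\{f_1\ge k\}$, and let $k'$ be the generic value of $f_1+f_2$ on $Z$. Then $Z$ lies in a linear subspace $Z'\subset\{f_1+f_2\ge k'\}$. The generic values of $f_1$ and $f_2$ on $Z'$ are at most those on $Z$, and their sum is at least $k'$. So they are equal to those on $Z$. Hence $Z'\subset\{f_1\ge k\}$, and $Z=Z'$.
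\end{proof}

\section{Necessity of the hypotheses}\label{secEx}

In this section we record standard examples which show that no hypothesis on $X$ or $K$ in Theorem \ref{thmRep}(a) can be omitted, and that Proposition \ref{propLin} needs irreducibility.

(a) \emph{Semi-simplicity of $K$.} Let $X$ be an elliptic curve, and let $W$ be the extension of $\cc_X$ by itself with class $0\ne e\in H^1(X,\cc)$. Take $K=W[1]$, $n=1$, and $\rho$ trivial. Then $\tilde\sV^{-1}_1(K)$ is supported at $\rho$. The kernel of $H^1(X,\cc)\to H^1(X,W)$ is $\cc e$, so $\sR^{-1}_1(\rho,K)$ is a line.

(b) \emph{Properness.} Let $X$ be the $\cc^*$-bundle of degree one over an elliptic curve. Its fundamental group is the Heisenberg group, and the cup product vanishes on $H^1(X,\cc)=\cc^2$. Take $K=\cc_X[2]$, $n=1$, and $\rho$ trivial. Then $\tilde\sV^{-1}_1(K)$ is supported at $\rho$, while $\sR^{-1}_1(\rho,K)=\cc^2$.

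(c) \emph{Normality.} By \cite{S11}, every finitely presented group is the fundamental group of an irreducible projective variety $X$. Take the Heisenberg group and the trivial representation $\rho$ of rank $2$. The cup product on $H^1(X,\cc)$ again vanishes, so $\sQ(\rho)=\cc^8$. But $\bR(X,2)$ is a proper closed subscheme of $GL(2,\cc)^2$, so its dimension is less than $8$.

(d) \emph{Irreducibility of $L$.} For the trivial local system of rank $2$ on an elliptic curve, $\sR^i_0(L;K)=\sQ(L)$ is the variety of pairs of commuting $2\times2$ matrices. It is irreducible and not linear.

\end{document}
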